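\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bM}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hX}{\widehat X}
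\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Cohomology jump loci on arbitrary varieties]{Cohomology jump loci on arbitrary varieties and their reduction to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the rank one cohomology jump loci of an arbitrary constructible complex on an arbitrary complex variety $X$, with coefficients of any characteristic. Each component is a translate of the product of a motivic subtorus with a closed subset of the torus attached to $W_0H^1(X,\Q)$. All these loci are unions of translated subtori exactly when $\dim W_0H^1(X,\Q)\le1$. For proper $X$ we determine precisely which sets occur as components: every twisted Betti number, as a function of the local system, is a difference of two zeroth Betti numbers of sheaves supported on a curve. For open varieties this reduction to curves fails, and we prove a substitute.
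\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected complex algebraic variety, possibly reducible, and let $K$ be an algebraically closed field. The rank one $K$-local systems on $X$ form the algebraic group $\bM(X):=\Hom(H_1(X,\Z),K^\times)$. A complex $\cF\in D^b_c(X,K)$ has {\em Betti functions} and {\em cohomology jump loci}
$$b^i_\cF(L):=\dim H^i(X,\cF\otimes L),\qquad \Sigma^i_k(\cF):=\{L\in\bM(X): b^i_\cF(L)\ge k\}.$$
The latter are Zariski closed in $\bM(X)$.

For $X$ smooth and $K=\C$, the jump loci are finite unions of translated subtori. This is due to Budur and Wang \cite{BW20}, after work that includes \cite{GL91}, \cite{S93}, \cite{GL96}, \cite{A97} and \cite{Sch15}. Singular varieties were considered by Arapura, Dimca and Hain \cite{ADH} and by Budur and Rubi\'o \cite{BR19}. The strongest results known to us are the following. Esnault and Kerz \cite[Theorem 1.6]{EK} treat varieties with $W_0H^1(X,\Q)=0$, for arithmetic $\cF$. Lerer \cite[Theorems 1.1 and 1.2]{Le} treats arbitrary $\cF$ on normal quasi-projective varieties, and certain semisimple local systems on projective varieties with $W_0H^1(X,\Q)=0$. The recent $\ell$-adic theorem of Li \cite{Li} also assumes arithmeticity and positive weights. Without any hypothesis linearity fails, since every finitely presented group is the fundamental group of a singular projective variety \cite{S11}.

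Our first result has no hypothesis on $X$, on $\cF$ or on the characteristic of $K$. Put $H:=H_1(X,\Z)$. Call $N\subset H$ a {\em Hodge subgroup} if $H/N$ is torsion free and $N_\Q$ is a sub-MHS of $H_\Q$. The subtori $T_N:=\Hom(H/N,K^\times)$ are the {\em motivic} subtori of \cite{EK}. The preimage $W\subset H$ of $W_{-1}H_\Q$ is a Hodge subgroup, and we call $T_0:=T_W$ the {\em weight zero torus}. Its dimension is $\dim W_0H^1(X,\Q)$, which is zero for normal $X$.

\begin{thm}\label{thmA}
Let $X$ be a connected complex variety and $\cF\in D^b_c(X,K)$. Every irreducible component of $\Sigma^i_k(\cF)$ has the form $L\cdot T\cdot Z$, where $L\in\bM(X)$, $T$ is a motivic subtorus and $Z$ is a closed subset of $T_0$. If $K=\C$ and $\cF$ is of geometric origin, then $L$ can be chosen of finite order.
\end{thm}

This contains Theorems 1.1, 1.2 and 1.3 of \cite{Le}. We also show that every closed subset of $T_0$ is a jump locus on $X$. This gives the exact range of the translated-subtori property.

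\begin{cor}\label{corB}
The sets $\Sigma^i_k(\cF)$ are finite unions of translated subtori for all $\cF$, $i$, $k$ if and only if $\dim W_0H^1(X,\Q)\le1$. In that case the subtori are motivic.
\end{cor}

We then ask which sets really occur on a given $X$. Hodge theory does not decide this: on a smooth projective curve a jump locus is finite or is all of $\bM(X)$, however the Jacobian decomposes. For a closed subgroup $D\subset\bM(X)$, let a {\em $D$-set} be a closed subset of $\bM(X)$ which is stable under $D$ and lies in one coset of $DT_0$. If $T_0$ is trivial, a nonempty $D$-set is just a coset of $D$. For a connected space $\Theta$ mapping to $X$, put
$$D_\Theta:=\{L\in\bM(X): L|_\Theta\text{ is trivial}\}.$$
A {\em curve over $X$} is a finite morphism $C\to X$ with $C$ connected of dimension at most one.

\begin{thm}\label{thmC}
Let $X$ be a connected proper complex variety.

(1) The group of functions $\bM(X)\to\Z$ generated by all the $b^i_\cF$ equals the group generated by the indicator functions of the $D_C$-sets, where $C$ runs over the curves over $X$.

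(2) For all $\cF$ and $i$ there are constructible sheaves $\cG^+,\cG^-$ on $X$, with supports of dimension at most one, such that for every $L\in\bM(X)$
$$\dim H^i(X,\cF\otimes L)=\dim H^0(X,\cG^+\otimes L)-\dim H^0(X,\cG^-\otimes L).$$

(3) A subset of $\bM(X)$ is an irreducible component of some jump locus if and only if it is an irreducible component of an intersection $V_1\cap\dots\cap V_n$, where each $V_j$ is a $D_{C_j}$-set for a curve $C_j$ over $X$.
\end{thm}

For instance, if $X$ is normal and proper, the components of jump loci are exactly the translates of the tori $(D_{C_1}\cap\dots\cap D_{C_n})^0$. To our knowledge Theorem \ref{thmC} is new already for smooth projective varieties and $K=\C$.

Theorem \ref{thmC} is false without properness, even for the constant sheaf on a smooth surface (Example \ref{example}). In general curves must be replaced by {\em tubes}, which are connected components of preimages of small balls under algebraic maps (Definition \ref{defi_tube}).

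\begin{thm}\label{thmD}
Let $X$ be a connected complex variety. Every Betti function $b^i_\cF$ is a $\Z$-linear combination of indicator functions of $D_\Theta$-sets, where $\Theta$ runs over the tubes over $X$.
\end{thm}

The proofs do not use the Riemann--Hilbert correspondence, except through the result of \cite{EK} quoted for the torsion statement. We pass to a covering $\hX\to X$, with free abelian group $\Lambda$, which maps equivariantly to a semi-abelian variety $G$. This is a form of the Albanese $1$-motive \cite{D74}, \cite{BS01}. We choose it so that $\Lambda$ acts freely on $G$. The main new point is that the compactly supported cohomology of $\hX$ is then a {\em free} module over the group ring of $\Lambda$. The relation between translation invariance and vanishing Euler characteristic used here is familiar from \cite{KW15}. We compute the rank of this module at the zeros of a one-form, by the index formula of Franecki and Kapranov \cite{FK00}. Related comparisons between twisted cohomology and critical points appear in \cite{Sa99} and \cite{DHL}.

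We also need a precise form of generic vanishing on $G$. In characteristic zero it is known, see \cite{GL96}, \cite{KW15}, \cite{Sch15}, \cite{K14}, \cite{BW20}. In positive characteristic, \cite{BSS}, \cite{LMW1} and \cite{RS} give vanishing on an open set and codimension bounds. These are not enough for us, so Section \ref{sec_van} contains a proof. Its ingredients have precedents: valuations are used to study jump loci in \cite{De10} and \cite{PS10}, and circle-valued Morse theory on $G$ is used in \cite{LMW2}.

\medskip
\paragraph{\bf Notation} A variety is a reduced separated scheme of finite type over $\C$, and $X$ is always connected. Sheaves are taken in the analytic topology, and constructibility is algebraic unless stated otherwise. A complex is {\em of geometric origin} if the simple constituents of its perverse cohomology sheaves are of geometric origin in the sense of \cite[6.2.4]{BBD}. This class is stable under the six operations and contains the local systems of finite order.

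For a field $\Omega\supset K$ and a character $\rho:H\to\Omega^\times$, we write $L_\rho$ for the associated local system. The groups $H^i_c(X,\cF\otimes L_\rho)$ are computed by specializing one perfect complex of $K[H]$-modules. So their generic dimension along an irreducible closed set $V\subset\bM(X)$ is their dimension at the {\em generic point} $H\to K(V)^\times$ of $V$.

If $\omega$ is a nonzero invariant one-form on a semi-abelian variety $G$ and $x\in G$, let $f_x$ be the local primitive of $\omega$ vanishing at $x$, and put
$$\phi_x(Q):=(R\Gamma_{\{\re f_x\ge0\}}Q)_x.$$
This is the stalk at $x$ of the vanishing cycles of $f_x$, normalized so that they are perverse $t$-exact \cite[\S8.6, \S10.3]{KS}. If $Q$ is constructible for a Whitney stratification, then $\phi_x(Q)=0$ unless the restriction of $\omega$ to the stratum of $x$ vanishes at $x$.

\section{Generic characters of semi-abelian varieties}\label{sec_van}

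Let $G$ be a semi-abelian variety with maximal torus $\bbT$, and let $\Omega\supset K$ be a field. Given a subgroup $\mu\subset K^\times$, call $\psi:\pi_1(G)\to\Omega^\times$ {\em $\mu$-generic} if $\psi(\pi_1(B))\not\subset\mu$ for every nonzero semi-abelian subvariety $B\subset G$.

\begin{prop}\label{prop_van}
Let $P$ be a $K$-perverse sheaf on $G$. Assume that either
\begin{itemize}
\item[(I)] $\mu=K^\times$, or
\item[(II)] $K=\C$, $\mu$ is the group of roots of unity, and $P$ is of geometric origin.
\end{itemize}
If $\psi$ is $\mu$-generic, then $H^i_c(G,P\otimes L_\psi)=0$ for $i\ne0$.
\end{prop}

\subsection{Behaviour at infinity}
Compactify $G$ to a bundle $\overline G\to G/\bbT$ whose fibres are products of projective lines. Let $g(z)$, $0<|z|<\epsilon$, be a branch of an algebraic curve in $G$ which tends to $\overline G\setminus G$. Since $G/\bbT$ is proper,
\begin{equation}\label{eq_branch}
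g(z)=\gamma(z)g_0(z),
\end{equation}
where $\gamma:\C^\times\to\bbT$ is a nontrivial cocharacter and $g_0$ is holomorphic at $0$. Thus a small loop around $z=0$ maps to $\gamma\in\pi_1(\bbT)$. In the invariant trivialization of the tangent bundle, $zg'(z)$ tends to a nonzero vector of $\Lie\bbT$.

The next lemma is of the type proved for tori in \cite{GL96}.

\begin{lem}\label{lem_clean}
If $\psi$ is $K^\times$-generic and $Q\in D^b_c(G,K)$, then $R\Gamma_c(G,Q\otimes L_\psi)\to R\Gamma(G,Q\otimes L_\psi)$ is an isomorphism.
\end{lem}

\begin{proof}
We may assume that $Q$ is the extension by zero of a local system $E$ on a smooth locally closed subvariety $S$. Choose a compactification $\overline S$ with simple normal crossing boundary which maps to $\overline G$. Let $S'\subset\overline S$ be the preimage of $G$, with inclusions $j:S\to S'$ and $j':S'\to\overline S$. As $S'\to G$ is proper, it suffices to show that $Rj'_*j_!(E\otimes L_\psi)$ vanishes on the divisor $\overline S\setminus S'$.

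By \eqref{eq_branch}, the meridian of a component of this divisor maps to a nontrivial cocharacter $\gamma$. Genericity, applied to the image of $\gamma$, gives $\psi(\gamma)\notin K$. The eigenvalues of the monodromy of $E$ lie in $K$, so the monodromy of $E\otimes L_\psi$ along the meridian does not have the eigenvalue $1$. A small polydisc centred on that component meets $S'$ in a product $\Delta^*\times U$, and our sheaf is locally constant along $\Delta^*$ with this monodromy. Its cohomology on the circles of $\Delta^*$ vanishes, and hence so does its cohomology on $\Delta^*\times U$.
\end{proof}

\subsection{Circle-valued Morse theory}

\begin{lem}\label{lem_morse}
Let $\cO$ be a discrete valuation ring with uniformizer $t$ and fraction field $\Omega$. Let $G\ne0$ and let $\xi:\pi_1(G)\to\Z$ be nonzero on $\pi_1(B)$ for every nonzero semi-abelian subvariety $B$. If $F$ is a constructible sheaf of finitely generated $\cO$-modules with $\dim\supp F\le d$, then $H^i_c(G,F\otimes_\cO L_{t^\xi})=0$ for $i>d$.
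\end{lem}

\begin{proof}
The map $\xi$ is injective on $\pi_1(\bbT)$, so $e:=\dim\bbT\le1$. As a real Lie group, $G$ is the product of its maximal compact subgroup and $\R^e\cong\R_{>0}^e\subset\bbT$. Let $\ell:G\to\R^e$ be the projection. Let $\theta:G\to\R/\Z$ be the homomorphism which is trivial on $\R^e$ and induces $\xi$. Write $d\theta=\re\omega$ with $\omega$ invariant and holomorphic. Fix an algebraic Whitney stratification adapted to $F$.

\emph{The map $\theta$ has finitely many critical points on the strata.} On a stratum $S$ these are the zeros of $\omega|_S$, so they form an algebraic set. Suppose that it contains an irreducible curve $C$. Then $\omega$ pulls back to zero on $C$, hence on the semi-abelian subvariety generated by $C-C$. This contradicts the hypothesis on $\xi$.

\emph{Reduction to compact support.} Suppose $e=1$ and write $d\ell=\re\omega'$ with $\omega'$ invariant and holomorphic. No nonzero real combination of $\omega$ and $\omega'$ vanishes on $\Lie\bbT$, because $(\theta,\ell)$ is a local diffeomorphism on $\bbT$. We claim that $(\theta,\ell)$ is a submersion on each stratum $S$ wherever $|\ell|$ is large. If not, the closure of the conormal bundle $T^*_SG$ in $\overline G\times(\Lie G)^\vee$ contains a point $(\bar g,\eta)$, with $\bar g\notin G$ and $\eta$ a nonzero real combination of $\omega,\omega'$. Choose a branch $(g(z),\eta(z))$ of an algebraic curve in $T^*_SG$ tending to this point. Then $\langle\eta(z),zg'(z)\rangle=0$. In the limit $\eta$ vanishes on the line $\Lie\bbT$, a contradiction.

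Take $R$ large. By Thom's isotopy lemma the proper map $\ell$ is a trivial stratified fibration over $[R,\infty)$ and over $(-\infty,-R]$. So $F\otimes L_{t^\xi}$ has no compactly supported cohomology on $\{|\ell|\ge R\}$. We may therefore replace $F$ by the extension by zero $F'$ of its restriction to $\{|\ell|<R\}$. The sheaf $F'$ is constructible for the real Whitney stratification obtained by cutting along $\{|\ell|=R\}$. By the claim, this creates no new critical points of $\theta$. If $e=0$, put $F':=F$.

\emph{Computation on the circle.} Since $F'$ has compact support, the sheaves $\cQ^q:=R^q\theta_*F'$ have finitely generated stalks and are locally constant outside the critical values. By proper base change, the fibre of the generization map $(R\theta_*F')_s\to(R\theta_*F')_{s-\epsilon}$ is the sum of the $\phi_x(F)$ over the critical points $x\in\theta^{-1}(s)$. These complexes lie in degrees $\le d$, because $F[d]\in{}^pD^{\le0}$. The same applies to $-\theta$. Hence all generization maps of $\cQ^q$ are surjective for $q\ge d$ and bijective for $q>d$.

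Let $q\ge d$. Choose cyclically ordered points $s_1,\dots,s_n$, $n\ge2$, which include the critical values. Let $I_j$ be the interval from $s_j$ to $s_{j+1}$, and let $l_j,r_j$ be the generization maps from $s_j$ to $I_{j-1}$ and $I_j$. The local system $L_{t^\xi}$ is the pullback of a local system $L'$ on the circle. For a suitable orientation, $R\Gamma(\R/\Z,\cQ^q\otimes L')$ is obtained by tensoring with $\Omega$ the two-term complex
\begin{gather*}
\textstyle\bigoplus_j\cQ^q_{s_j}\longrightarrow\bigoplus_j\cQ^q(I_j),\\
(m_j)\longmapsto(r_1m_1-l_2m_2,\ \dots,\ r_{n-1}m_{n-1}-l_nm_n,\ r_nm_n-t\,l_1m_1).
\end{gather*}
Modulo $t$ this map is triangular with surjective diagonal entries. By Nakayama's lemma it is surjective. If $q>d$, its source and target have the same rank, so it is bijective over $\Omega$. Thus $H^p(\R/\Z,\cQ^q\otimes L')=0$ for $p+q>d$, and the Leray spectral sequence concludes the proof.
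\end{proof}

\subsection{Proof of Proposition \ref{prop_van}}
\emph{Case (I).} We first show, by induction on $\dim G$, that for every constructible sheaf $F$ of $K$-vector spaces
\begin{equation}\label{eq_artin}
H^i_c(G,F\otimes L_\psi)=0\qquad\text{for }i>d:=\dim\supp F.
\end{equation}
This is clear for $G=0$. Otherwise we may assume that $\Omega$ is generated over $K$ by the values of $\psi$. One of them is transcendental over $K$, so it has a zero along a prime divisor of a normal projective model of $\Omega$. This gives a discrete valuation $v$, trivial on $K$, with $\xi:=v\circ\psi\ne0$. Let $\cO$ be its ring and $t$ a uniformizer. Write $\psi=\psi_0t^\xi$, where $\psi_0$ takes values in $\cO^\times$, and let $\cO_{\psi_0}$ be the corresponding local system of $\cO$-modules.

Let $B\subsetneq G$ be the largest semi-abelian subvariety with $\xi(\pi_1(B))=0$, and let $\pi:G\to G/B$ be the quotient. Then $\xi$ descends to $G/B$, where it satisfies the hypothesis of Lemma \ref{lem_morse}. Let $F_q$ be the quotient of the constructible sheaf $R^q\pi_!(F\otimes_K\cO_{\psi_0})$ by its $\cO$-torsion. Its stalk at $y$ is a lattice in $H^q_c(\pi^{-1}(y),F\otimes L_\psi)$. By induction applied to $B$, this vanishes unless $\pi^{-1}(y)\cap\supp F$ has dimension at least $q$. Hence $\dim\supp F_q\le d-q$. Lemma \ref{lem_morse} gives $H^p_c(G/B,F_q\otimes L_{t^\xi})=0$ for $p+q>d$. These groups are the terms of the Leray spectral sequence of $F\otimes L_\psi$, so \eqref{eq_artin} follows.

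Since $\dim\supp\cH^{-q}P\le q$, we get $H^i_c(G,P\otimes L_\psi)=0$ for $i>0$. Apply this also to the Verdier dual of $P$ and to $\psi^{-1}$. Duality and Lemma \ref{lem_clean} then give the vanishing for $i<0$.

\emph{Case (II).} We may assume that $P$ is simple. By \cite[Remark 1.5 and Theorem 1.6]{EK} and duality, each component of the locus where $H^i_c(G,P\otimes L)\ne0$ is a torsion translate of a motivic subtorus, that is, of some $\bM(G/B)$. For $i\ne0$ we have $B\ne0$, by case (I) applied to the generic point of $\bM(G)$. Every $\Omega$-point of such a component sends $\pi_1(B)$ to roots of unity, so it differs from $\psi$.\qed

\section{Jump loci on arbitrary varieties}\label{sec_str}

We make two reductions, which also apply to Theorem \ref{thmD}. The seminormalization of $X$ is a finite homeomorphism and preserves the MHS on $H$, so we may assume that $X$ is seminormal. Verdier duality and the inversion of $\bM(X)$ exchange cohomology and compactly supported cohomology. We therefore fix $\cF$ and $i$ and study
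$$b(\rho):=\dim H^i_c(X,\cF\otimes L_\rho).$$

\subsection{Hodge subgroups}
The MHS on $H$ is graded-polarizable, of types $(0,0)$, $(-1,0)$, $(0,-1)$, $(-1,-1)$ \cite{D74}. Call a Hodge subgroup $N$ {\em admissible} if $M:=H/N$ satisfies $M\cap F^0M_\C=0$.

\begin{lem}\label{lem_hodge}
Let $N,N'$ be Hodge subgroups.

(1) $T_NT_{N'}=T_{N\cap N'}$. If $N$ and $N'$ are admissible, so is $N\cap N'$.

(2) The saturation $N''$ of $N+N'$ is a Hodge subgroup, and $(N\cap W)+(N'\cap W)$ has finite index in $N''\cap W$.

(3) $N$ is admissible if and only if no strictly larger Hodge subgroup has the same intersection with $W$.
\end{lem}

\begin{proof}
Part (1) follows from the injection $H/(N\cap N')\to H/N\oplus H/N'$. Part (2) follows from the exactness of $W_{-1}$ on rational MHS. For (3), a Hodge subgroup $N_1\supset N$ satisfies $N_1\cap W=N\cap W$ exactly when $N_1/N$ is of type $(0,0)$. Moreover, the elements of $M\cap F^0M_\C$ are those which lie in a sub-MHS of type $(0,0)$.
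\end{proof}

\subsection{The Albanese covering}
Let $N$ be a Hodge subgroup and $M=H/N$. Put $W_{-1}M:=M\cap W_{-1}M_\Q$ and $\Lambda:=M/W_{-1}M$. By \cite[10.1.3]{D74},
$$G:=M_\C/(F^0M_\C+W_{-1}M)$$
is a semi-abelian variety with $\pi_1(G)=W_{-1}M$. The inclusion $M\subset M_\C$ induces a homomorphism $u:\Lambda\to G$, through which $\Lambda$ acts on $G$ by translations. If $N$ is admissible, then $u$ is injective. Let $q:\hX\to X$ be the covering with group $\Lambda$.

\begin{lem}\label{lem_alb}
(1) Every morphism from a smooth variety to $X$ lifts to $\hX$. The space $\hX$ is a scheme, \'etale over $X$, whose irreducible components are finite over $X$. This part does not require seminormality.

(2) There is a $\Lambda$-equivariant morphism $a:\hX\to G$ inducing the natural map $\pi_1(\hX)\to W_{-1}M$.
\end{lem}

\begin{proof}
(1) The first homology of a smooth variety has negative weights, so it maps to zero in $\Lambda$. This gives the lifts. Choose a proper hypercovering $X_\bullet\to X$ by smooth varieties with compatible normal crossing compactifications, as in \cite{D74}. Let $Y\subset\hX$ be the image of a lift of $X_0$. Its translates form a locally finite closed cover of $\hX$. Only finitely many of them meet $Y$, since $X_0\times_XX_0$ has finitely many connected components. So any finite union of translates of $Y$ embeds in $\hX/n\Lambda$ for large $n$. These finite coverings of $X$ are algebraic by Riemann's existence theorem, and they provide the charts of the scheme structure. Finally $Y$ is proper and quasi-finite over $X$.

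(2) Let $\widetilde X$ be the universal covering of $X$ and $\widetilde X_\bullet:=X_\bullet\times_X\widetilde X$. A class $\alpha\in F^1M_\C^\vee\subset F^1H^1(X,\C)$ is represented by a closed logarithmic one-form $\omega_\alpha$ on $X_0$ whose two pullbacks to $X_1$ agree. The class $\alpha$ vanishes on $\widetilde X$. By cohomological descent, the pullback of $\omega_\alpha$ to $\widetilde X_0$ has a primitive whose two pullbacks to $\widetilde X_1$ agree. This primitive descends to a continuous function $f_\alpha$ on $\widetilde X$, and $f_\alpha(\gamma x)=f_\alpha(x)+\alpha(\gamma)$ for $\gamma\in\pi_1(X)$.

Normalize the $f_\alpha$ to vanish at a base point. Together they define an equivariant map $\widetilde X\to(F^1M^\vee_\C)^\vee=M_\C/F^0M_\C$. It descends to a continuous map $a:\hX\to G$ with the stated properties. On each component of $X_0\times_X\hX$, this map is given by integrating logarithmic forms. So it is the Albanese morphism followed by a homomorphism and a translation, and is algebraic. The graph of $a$ is thus a closed subscheme of $\hX\times G$ which is proper and bijective over $\hX$. Since $\hX$ is seminormal, $a$ is a morphism.
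\end{proof}

In particular, if a character of $H$ factors through $M$, then the pullback of its local system to $\hX$ comes from $G$.

\subsection{A formula for Betti numbers}\label{sec_formula}
Let $\mu=K^\times$. If $K=\C$ and $\cF$ is of geometric origin, we may instead take $\mu$ to be the group of roots of unity. Let $\Omega\supset K$ be algebraically closed and let $\rho:H\to\Omega^\times$ be a character. In both cases $\mu$ contains every element of $\Omega^\times$ having a positive power in $\mu$. By Lemma \ref{lem_hodge}(2) there is therefore a largest Hodge subgroup $N=N(\rho)$ with
$$\rho(N\cap W)\subset\mu .$$
It is admissible by Lemma \ref{lem_hodge}(3). We use the objects $G$, $\Lambda$, $\hX$, $a$ attached to this $N$, and we put $\cE:=q^*(\cF\otimes L_\rho)$.

Fix a Whitney stratification of $X$ with connected strata, adapted to $\cF$, and lifts $S_1,\dots,S_r\subset\hX$ of the strata. Then $\hX$ is stratified by the $\lambda S_j$, $\lambda\in\Lambda$. Let $\cC$ be the Serre subcategory of $\Omega$-perverse sheaves on $G$ generated by the $\Lambda$-translates of the ${}^p\cH^nRa_!(\cE|_{S_j})$, for all $n$ and $j$. Write $\chi(P)$ for the Euler characteristic of $R\Gamma_c(G,P)$. Let $\cP$ be the set of isomorphism classes of simple objects $P$ of $\cC$ with $\chi(P)\ne0$.

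\begin{lem}\label{lem_cat}
(1) For $P\in\cC$ one has $H^n_c(G,P)=0$ when $n\ne0$. Hence $h:=H^0_c(G,-)$ is exact on $\cC$, and $\dim h(P)=\chi(P)$.

(2) The group $\Lambda$ acts freely on $\cP$.
\end{lem}

\begin{proof}
(1) As $\mu$ is divisible, $\rho|_{N\cap W}$ extends to a character $\rho_0:H\to\mu$. The restriction of $\rho\rho_0^{-1}$ to $W$ factors through $W/(N\cap W)\subset\pi_1(G)$. Extend it to $\psi:\pi_1(G)\to\Omega^\times$. Suppose that $\psi(\pi_1(B))\subset\mu$ for a semi-abelian subvariety $B$. The preimage $N'\subset H$ of $\pi_1(B)\subset M$ is then a Hodge subgroup with $\rho(N'\cap W)\subset\mu$. So $N'=N$ and $B=0$. Thus $\psi$ is $\mu$-generic.

Since $\pi_1(S_j)$ maps into $W$, the projection formula gives
$$Ra_!(\cE|_{S_j})\cong Q_j\otimes_KL_\psi,\qquad Q_j:=Ra_!\big(q^*(\cF\otimes L_{\rho_0})|_{S_j}\big)\in D^b_c(G,K).$$
For the second choice of $\mu$, the complex $Q_j$ is of geometric origin. Simple $K$-perverse sheaves remain simple over $\Omega$, because $K$ is algebraically closed. So every simple object of $\cC$ is a translate of some $P'\otimes L_\psi$, with $P'$ a simple constituent of a perverse cohomology sheaf of some $Q_j$. Proposition \ref{prop_van} applies to these.

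(2) Suppose that $\lambda\ne0$ fixes the class of $P$. The constructible function $x\mapsto\chi(P_x)$ is then invariant under $u(\lambda)$, which has infinite order. The stabilizer of a constructible function is Zariski closed, so it contains a nonzero semi-abelian subvariety $B$. Integrate with respect to the Euler characteristic along $G\to G/B$. Since $\chi(B)=0$, we get $\chi(P)=0$.
\end{proof}

Let $U$ run over the open subsets of $\hX$ which are finite unions of strata. They form a directed family which covers $\hX$. By the excision triangles, all perverse cohomology sheaves of $Ra_!(\cE|_U)$ lie in $\cC$. Put
$$A_U:={}^p\cH^iRa_!(\cE|_U),\qquad A:=\varinjlim_UA_U\in\Ind(\cC).$$
Every object of $\Ind(\cC)$ is the union of its subobjects of finite length. So the socle filtration $0=A_0\subset A_1\subset\cdots$ of $A$ is exhaustive. Let $[A:P]$ be the total multiplicity of a simple object $P$ in the semisimple objects $A_n/A_{n-1}$. Deck transformations identify $A$ with its $\Lambda$-translates, so $[A:P]$ depends only on the orbit of $P$.

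\begin{prop}\label{prop_formula}
The $\Omega[\Lambda]$-module $H^i_c(\hX,\cE)$ is free, and
\begin{equation}\label{eq_formula}
b(\rho)=\sum_{P\in\cP/\Lambda}[A:P]\,\chi(P).
\end{equation}
\end{prop}

\begin{proof}
The functor $h$ extends to an exact functor on $\Ind(\cC)$ which commutes with filtered colimits. By Lemma \ref{lem_cat}(1) and the perverse spectral sequence, $H^i_c(U,\cE)=h(A_U)$. Therefore $H^i_c(\hX,\cE)=h(A)$. An element $\lambda\in\Lambda$ acts on this space through the isomorphism $\lambda_*A\cong A$ and the canonical identification $h\circ\lambda_*=h$.

The socle filtration is preserved by equivalences of categories and by isomorphisms. So the $h(A_n)$ are $\Omega[\Lambda]$-submodules of $h(A)$. Let $A_n/A_{n-1}=\bigoplus_PA_{n,P}$ be the isotypic decomposition. Then
$$h(A_n)/h(A_{n-1})=\bigoplus_{P\in\cP}h(A_{n,P}),$$
since $h$ kills the simple objects outside $\cP$. The element $\lambda$ maps the summand indexed by $P$ isomorphically onto the summand indexed by $\lambda_*P$. By Lemma \ref{lem_cat}(2), this quotient is a free $\Omega[\Lambda]$-module. The filtration of $h(A)$ therefore splits. So $h(A)$ is free, and its rank is the right-hand side of \eqref{eq_formula}.

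The sheaf $q_!\Omega$ is a rank one local system of $\Omega[\Lambda]$-modules. By the projection formula,
$$R\Gamma_c(X,\cF\otimes L_\rho)\cong R\Gamma_c(\hX,\cE)\otimes^L_{\Omega[\Lambda]}\Omega .$$
The argument above applies in every degree, so all cohomology modules of $R\Gamma_c(\hX,\cE)$ are free. Hence $b(\rho)$ is the rank of $H^i_c(\hX,\cE)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{sec_proofA}
Let $V$ be an irreducible component of $\{b\ge k\}$. Let $\rho$ be its generic point, with values in an algebraic closure $\Omega$ of $K(V)$, and let $N=N(\rho)$.

Take $\sigma\in\Hom(H/N,\mu)$. Then $N(\rho\sigma)=N$, and $q^*L_\sigma\cong a^*L'$ for a rank one local system $L'$ on $G$. Replacing $\rho$ by $\rho\sigma$ thus replaces $A$ by $A\otimes L'$. Tensoring with $L'$ is an exact autoequivalence of the category of perverse sheaves. It preserves $\chi$ and commutes with translations up to isomorphism. By \eqref{eq_formula}, $b(\rho\sigma)=b(\rho)$, so $\sigma V\subset\{b\ge k\}$.

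These $\sigma$ are Zariski dense in $T_N$. So the irreducible set $T_NV$ lies in $\{b\ge k\}$, which forces $T_NV=V$. Let $L\in\Hom(H,\mu)$ agree with $\rho$ on $N\cap W$. Then $L^{-1}V\subset T_{N\cap W}=T_NT_0$. It follows that $V=L\cdot T_N\cdot Z$ with $Z:=T_0\cap L^{-1}V$. For the second choice of $\mu$, the character $L$ has finite order.\qed

\section{Tubes and curves}

\subsection{Localization at the zeros of a one-form}

\begin{defi}\label{defi_tube}
Let $Y\to X$ be a finite morphism, $f:Y\to Y'$ a morphism to a smooth variety, and $y\in Y'$. Let $\bbB$ be a semi-algebraic open ball around $y$, so small that shrinking it does not change the homotopy type of $f^{-1}(\bbB)$. The connected components of $f^{-1}(\bbB)$ are called {\em tubes over $X$}.
\end{defi}

Such balls exist by semi-algebraic triviality, and $f^{-1}(\bbB)$ has finitely many components. If $f$ is proper, $f^{-1}(\bbB)$ retracts by deformation onto $f^{-1}(y)$.

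Let $T\subset\bM(X)$ be a subtorus and $c$ a constructible function on $\bM(X)$. Define $(e_Tc)(L)$ as the generic value of $c$ on the coset $LT$. For a closed set $V$, the function $e_T\one_V$ is the indicator function of the closed set $\{L:LT\subset V\}\subset V$. It follows that $e_T$ is an additive operator on constructible functions, that it commutes with translations, and that $e_Te_{T'}=e_{TT'}$. It fixes the $T$-invariant functions. We write $e_N$ for $e_{T_N}$, so that $e_Ne_{N'}=e_{N\cap N'}$ and $e_H$ is the identity.

\begin{prop}\label{prop_loc}
Let $N$ be admissible. There are finitely many tubes $\Theta$ over $X$ with $T_N\subset D_\Theta$, and $D_\Theta$-invariant constructible functions $\beta_\Theta$, such that $e_Nb=\sum_\Theta\beta_\Theta$.
\end{prop}

\begin{proof}
If $N=H$, take $\Theta=X$. Otherwise $G\ne0$, because $u$ is injective. We first make some choices which do not depend on a local system. By generic topological triviality \cite[Corollaire 5.1]{V76}, there is a Whitney stratification $\{G_\alpha\}$ of $G$ such that every $a|_{S_j}$ is a locally trivial fibration over every $G_\alpha$. Let $\omega$ be a general invariant one-form. The conormal varieties of the $G_\alpha$ have dimension $\dim G$. So the graph of $\omega$ meets their union in finitely many smooth points, transversally. Let $\Xi\subset G$ be the finite set of zeros of the $\omega|_{G_\alpha}$.

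Let $P$ be a perverse sheaf constructible for $\{G_\alpha\}$. Its vanishing cycles are perverse and supported in $\Xi$, so each $\phi_x(P)$ lies in degree $0$. The index formula \cite[Theorem 1.3]{FK00} expresses $\chi(P)$ as the number of intersection points of the characteristic cycle with the graph of $\omega$, counted with multiplicities. That is,
\begin{equation}\label{eq_index}
\chi(P)=\sum_{x\in G}\dim\phi_x(P).
\end{equation}
Both sides depend only on the constructible function of $P$, so this holds over any coefficient field. As $\omega$ is invariant, it also holds for all translates of $P$.

Let $\Xi'\subset\Xi$ be a set of representatives for the $\Lambda$-orbits meeting $\Xi$. Since $\Lambda$ acts freely on $G$, only finitely many $\lambda$ satisfy $\lambda\Xi\cap\Xi'\ne\emptyset$. Fix an open finite union of strata $U\subset\hX$ containing $\lambda S_j$ for these $\lambda$ and all $j$.

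Now let $L\in\bM(X)$, let $\tau$ be the generic point of $T_N$, and put $\rho:=L\tau$. Then $(e_Nb)(L)=b(\rho)$. We apply Section \ref{sec_formula} with $\mu=K^\times$. We have $\rho^{-1}(K^\times)=N$, so $N(\rho)=N$ by Lemma \ref{lem_hodge}(3). The complexes $Ra_!(\cE|_{S_j})$ are constructible for $\{G_\alpha\}$. Hence $\phi_x$ is an exact functor from $\cC$ to vector spaces, and \eqref{eq_index} holds on $\cC$. In particular $\phi_x$ kills the simple objects outside $\cP$. Extend $\phi_x$ to $\Ind(\cC)$. Using \eqref{eq_formula} and the freeness of the actions of $\Lambda$ on $G$ and on $\cP$, we find
$$b(\rho)=\sum_{P\in\cP/\Lambda}\ \sum_{x\in\Lambda\Xi}[A:P]\dim\phi_x(P)=\sum_{x\in\Xi'}\ \sum_{P\in\cP}[A:P]\dim\phi_x(P)=\sum_{x\in\Xi'}\dim\phi_x(A).$$
For $x\in\Xi'$ and a stratum $S\not\subset U$ we have $\phi_xRa_!(\cE|_S)=0$. Hence $\phi_x(A)=\phi_x(A_U)=H^i\phi_xRa_!(\cE|_U)$. The local system $q^*L_\tau$ comes from $G$, so it does not affect this dimension. We obtain
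\begin{equation}\label{eq_loc}
(e_Nb)(L)=\sum_{x\in\Xi'}\dim H^i\phi_xRa_!\big(q^*(\cF\otimes L)|_U\big).
\end{equation}

The closure $Y$ of $U$ in $\hX$ is finite over $X$. For $x\in\Xi'$ choose a small ball $\bbB_x$ around $x$, and let $\Theta$ run over the components of $Y\cap a^{-1}(\bbB_x)$. These are tubes. They satisfy $T_N\subset D_\Theta$, because the local systems in $T_N$ come from $G$. The term of \eqref{eq_loc} indexed by $x$ is the sum of the numbers
$$\beta_\Theta(L):=\dim H^i\phi_xRa_!\big(q^*(\cF\otimes L)|_{U\cap\Theta}\big).$$
The number $\beta_\Theta(L)$ depends only on $L|_\Theta$, so $\beta_\Theta$ is $D_\Theta$-invariant. To see that it is constructible, replace $L$ by the universal local system over the coordinate ring of a component of $\bM(X)$. The functors $Ra_!$ and $\phi_x$ preserve constructibility over this regular ring and commute with derived extension of scalars. So $\beta_\Theta$ is the dimension of the $i$-th cohomology of the fibres of a perfect complex.
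\end{proof}

\subsection{Proof of Theorem \ref{thmD}}
Call a closed set $V\subset\bM(X)$ {\em special} if there is an admissible $N_V$ such that $V$ is $T_{N_V}$-stable and its elements have only finitely many restrictions to $N_V\cap W$. By Section \ref{sec_proofA}, the components of the sets $\{b\ge k\}$ are special. The intersection of two special sets $V,V'$ is special. Indeed, enlarge the saturation of $N_V+N_{V'}$ as much as possible without changing its intersection with $W$, and apply Lemma \ref{lem_hodge}(2) and (3). By inclusion--exclusion we can therefore write
$$b=\sum_{k\ge1}\one_{\{b\ge k\}}=\sum_Vn_V\one_V,$$
a finite sum over special sets with $n_V\in\Z$.

Let $\cA$ be the group generated by the indicator functions of all $D_\Theta$-sets. We show by induction on the rank of $N$ that $e_Nb\in\cA$ for every admissible $N$. The case $N=H$ is the theorem. Put
$$\Pi:=\prod_{V:\ N\not\subset N_V}(1-e_{N\cap N_V}),\qquad c:=\Pi\,e_Nb.$$
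The difference $e_Nb-c$ is an integer combination of functions $e_{N'}b$ with $N'\subsetneq N$ admissible. By induction it suffices to prove that $c\in\cA$.

If $N\not\subset N_V$, then $e_N\one_V=e_{N\cap N_V}\one_V$ is killed by $\Pi$. If $N\subset N_V$, then $\Pi e_N\one_V$ is supported in $V$, and $V$ lies in finitely many cosets of $T:=T_{N\cap W}=T_NT_0$. So $c$ is supported in finitely many cosets of $T$. On the other hand, Proposition \ref{prop_loc} gives
\begin{equation}\label{eq_c}
c=\sum_\Theta c_\Theta,
\end{equation}
where $c_\Theta:=\Pi\beta_\Theta$ is constructible and $D_\Theta$-invariant.

Suppose that the identity component $D_\Theta^0$ is not contained in $T$. Then none of its cosets lies in finitely many cosets of $T$, so $e_{D^0_\Theta}c=0$. The operator $1-e_{D^0_\Theta}$ thus fixes $c$, kills $c_\Theta$, and preserves the invariance of the other terms of \eqref{eq_c}. After applying these operators we may assume that $D^0_\Theta\subset T$ for all $\Theta$ in \eqref{eq_c}.

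The group $\Gamma$ generated by $T$ and these $D_\Theta$ now contains $T$ with finite index. Let $\Sigma$ be a finite union of cosets of $\Gamma$ containing the support of $c$. Then $c=\sum_\Theta\one_\Sigma c_\Theta$. Each summand is constructible and $D_\Theta$-invariant. It is supported in finitely many cosets of $D_\Theta T_0$, because $T\subset D_\Theta T_0$. On each such coset it is an integer combination of indicator functions of closed $D_\Theta$-stable subsets. Hence $c\in\cA$.\qed

\subsection{Realization on curves}
In this subsection $X$ need not be proper.

\begin{lem}\label{lem_curve}
Every connected variety $Y$ contains a connected closed subvariety $C$ of dimension at most one such that $H_1(C,\Z)\to H_1(Y,\Z)$ is surjective.
\end{lem}

\begin{proof}
Any two points of a connected variety lie on a connected curve, by Chow's lemma and Bertini's theorem applied to the irreducible components. Choose $C$ such that the image of $H_1(C,\Z)$ is maximal. If it is a proper subgroup, there is a nontrivial connected finite cyclic covering $Y'\to Y$ which is trivial over $C$. Join two distinct points of $Y'$ lying over the same point of $C$ by a connected curve. Adding the image of this curve to $C$ enlarges the image in homology, a contradiction.
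\end{proof}

\begin{prop}\label{prop_real}
Let $g:C\to X$ be a curve over $X$ and $V$ a $D_C$-set. There is a constructible sheaf $\cG$ supported on $g(C)$ with $b^0_\cG=\one_V$.
\end{prop}

\begin{proof}
Twisting $\cG$ translates its Betti function, so we may assume $V\subset D_CT_0$. Let $W_C\subset H_1(C,\Z)$ be the analogue of $W$ for $C$, and put $\Lambda:=H_1(C,\Z)/W_C$. Since $V$ is closed and stable under $D_C=\ker g^*$, the set $Z:=g^*V$ is closed in $\bM(C)$ and $V=(g^*)^{-1}Z$. Moreover $Z\subset\Hom(\Lambda,K^\times)$. Choose equations
$$Z=\Big\{\sigma\in\Hom(\Lambda,K^\times):\ \sum_{\lambda\in\Phi}c_{j,\lambda}\,\sigma(\lambda)=0\ \text{ for }1\le j\le m\Big\},$$
where $\Phi\subset\Lambda$ is finite and contains $0$.

Let $\widehat C\to C$ be the covering with group $\Lambda$, and let $\hat y\in\widehat C$ lie over $y\in C$. By Lemma \ref{lem_alb}(1), the irreducible components of $\widehat C$ are finite over $C$. The image of $H_1(\widehat C,\Z)$ in $H_1(C,\Z)$ is the finitely generated group $W_C$. So there is a connected finite union $C'$ of components which contains $\Phi\hat y$ and whose first homology has image $W_C$. Let $p:C'\to C$ be the projection, and define
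$$\cG':=\ker\Big(p_*K_{C'}\to K_y^m,\quad s\mapsto\Big(\sum_{\lambda\in\Phi}c_{j,\lambda}\,s(\lambda\hat y)\Big)_j\Big).$$

Let $\sigma\in\bM(C)$. The space $H^0(C,p_*K_{C'}\otimes L_\sigma)=H^0(C',p^*L_\sigma)$ is zero unless $\sigma$ is trivial on $W_C$. In that case it is spanned by one section $s$, and $s(\lambda\hat y)=\sigma(\lambda)s(\hat y)$ in the stalk of $L_\sigma$ at $y$. This section belongs to $\cG'\otimes L_\sigma$ exactly when $\sigma\in Z$. Thus $b^0_{\cG'}=\one_Z$, and we take $\cG:=g_*\cG'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
If $\dim T_0\le1$, the set $Z$ in Theorem \ref{thmA} is finite or equal to $T_0$. The component is then a translate of $T$ or of $TT_0$, and both tori are motivic. Conversely, Lemma \ref{lem_curve} gives a curve with $D_C=\{1\}$. By Proposition \ref{prop_real}, every closed subset of $T_0$ is of the form $\Sigma^0_1(\cG)$. If $\dim T_0\ge2$, the irreducible hypersurface $t_1+t_2=1$, in coordinates on $T_0$, is not a translated subtorus.
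\end{proof}

\subsection{Proper varieties}

\begin{proof}[Proof of Theorem \ref{thmC}]
Since $X$ is proper, the map $f$ in Definition \ref{defi_tube} is proper. Every tube $\Theta$ then retracts by deformation onto a connected variety which is finite over $X$. By Lemma \ref{lem_curve}, $D_\Theta=D_C$ for a curve $C$ over $X$. Now Theorem \ref{thmD} and Proposition \ref{prop_real} give the two inclusions in (1).

Write $b^i_\cF=\sum_jn_j\one_{V_j}$, where $V_j$ is a $D_{C_j}$-set, and let $\cG_j$ be the sheaf attached to $V_j$ by Proposition \ref{prop_real}. Then (2) holds with $\cG^\pm:=\bigoplus_{\pm n_j>0}\cG_j^{\oplus|n_j|}$.

For (3), we may include $\bM(X)$ among the $V_j$, as it is the group $D_C$ of a point. Let $V$ be a component of $\Sigma^i_k(\cF)$. Let $I$ be the intersection of those $V_j$ which contain $V$, and let $I'$ be an irreducible component of $I$ containing $V$. The generic points of $I'$ and of $V$ lie in the same sets $V_j$, so $b^i_\cF$ takes the same value at both. Hence $I'\subset\Sigma^i_k(\cF)$ and $I'=V$. Conversely, an intersection $V_1\cap\dots\cap V_n$ of $D_{C_j}$-sets equals $\Sigma^0_n(\cG_1\oplus\dots\oplus\cG_n)$.
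\end{proof}

\begin{exa}\label{example}
Properness cannot be dropped from Theorem \ref{thmC}. Let $Y$ be a smooth projective curve of genus at least two, and let $X:=(Y\times Y)\setminus\Delta$, where $\Delta$ is the diagonal. Here $T_0$ is trivial. Since $\Delta$ meets a fibre of $Y\times Y\to Y$ once, the Gysin sequence gives $\bM(X)=\bM(Y)\times\bM(Y)$. If $L_1$ and $L_2$ are both nontrivial, then $L_1\boxtimes L_2$ has no cohomology on $Y\times Y$ in degrees $0$ and $1$. Hence
$$H^1_c(X,L_1\boxtimes L_2)\cong H^0(Y,L_1\otimes L_2).$$
By duality, the proper subtorus $T:=\{L\boxtimes L^{-1}\}$ is a component of $\Sigma^3_1(K_X)$.

This torus is the pullback of $\bM(\mathrm{Jac}\,Y)$ under the difference map $\delta:X\to\mathrm{Jac}\,Y$, whose fibres have at most two points. If $C$ is a curve over $X$ with $T\subset D_C$, then $\delta$ is zero on $H_1(C,\Z)$. So $\delta$ is constant on $C$, and $C$ is a point. Therefore $T$ is not a component of an intersection of $D_C$-sets. The tube which accounts for $T$ is a punctured neighbourhood of $\Delta$, namely the preimage under $\delta$ of a small ball around $0$.
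\end{exa}

\begin{rem}
For open varieties Theorem \ref{thmD} is only an upper bound. On $X=\mathbb P^1\setminus\{0,1,\infty\}$, a punctured disc $\Theta$ around $0$ has $\dim D_\Theta=1$. However, all but finitely many twists of a perverse sheaf on $X$ have cohomology only in degree zero, so every Betti function is constant outside a finite set. We do not determine the exact group of Betti functions of a non-proper variety.
\end{rem}

\end{document}
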